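\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Arm}{\operatorname{Arm}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\chord}{\operatorname{Chord}}
\newcommand{\gyr}{\operatorname{Gyradius}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\eqd}{\overset{\mathrm{law}}{=}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Exact Distributions for Random Polygons from the Brownian Viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
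\maketitle

\begin{abstract}
Cantarella, Deguchi, and Shonkwiler defined a symmetric measure on open and closed polygons of fixed length in the plane and in space, and found the means of the squared chord lengths and of the radius of gyration. We pass from means to distributions, and from dimensions two and three to all dimensions $d\ge 2$. The starting point is an identity valid for every $n$: the polygon through $n$ uniformly random times on a Brownian loop in 3-space has length independent of its shape, and its shape has the symmetric measure. In other dimensions the times have Dirichlet spacings.

We deduce that every squared chord length of a closed polygon is a product of three independent beta variables. We also find the joint densities of chords and all moments of the radius of gyration. The distribution function of the radius of gyration is shown to have a uniform expansion to all orders in $1/n$. For space polygons, a finite sum gives the distribution of the longest chord from a vertex. Finally, we determine the total variation distance between $k$ edges of a closed polygon and $k$ edges of an open one, with sharp asymptotics over the whole range of $k$.
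\end{abstract}

\section{Introduction}

In 2012, Jason Cantarella, Tetsuo Deguchi, and Clayton Shonkwiler~\cite{CDS} used a construction of Hausmann and Knutson~\cite{HK} to transfer Haar measure from spheres and Stiefel manifolds to the spaces $\Arm_d(n)$ and $\Pol_d(n)$ of open and closed $n$-gons of length 2, for $d=2,3$. They called the result the \emph{symmetric measure}. By averaging over rearrangements of the edges, they computed the expected squared length $\chord(k)$ of a chord spanning $k$ edges and the expected squared radius of gyration. For closed space polygons,
\begin{equation}\label{eq:cds}
E\,\chord(k)=\frac{6k(n-k)}{(n-1)n(n+1)},\qquad E\,\gyr=\frac1{2n}.
\end{equation}
They asked for the higher moments and the distributions of the chord lengths, for a comparison of the distributions of arcs in open and closed polygons, and for the relation between plane polygons and projections of space polygons.

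This paper answers these three questions. We extend the symmetric measure to all $d\ge2$ and show that it describes a polygon inscribed at random times in a Brownian path (Theorem~\ref{thm:brownian}). With $\alpha=(d-1)/2$ and $(s)_z=\Gamma(s+z)/\Gamma(s)$, the first formula in~\eqref{eq:cds} becomes the case $d=3$, $z=1$ of
\begin{equation}\label{eq:mellin}
E\,\chord(k)^z=4^z\,\frac{(d/2)_z\,(\alpha k)_z\,(\alpha(n-k))_z}{(\alpha(n-1))_z\,(\alpha n)_{2z}},
\end{equation}
which identifies the distribution completely (Theorem~\ref{thm:chord}). The second formula becomes the first coefficient of an explicit generating function for all the moments (Theorem~\ref{thm:gyr}), and we invert this generating function to all orders in $1/n$ (Theorem~\ref{thm:expansion}). We also find the exact distribution of the longest chord from a vertex of a space polygon (Theorem~\ref{thm:max}) and the sharp rate at which arcs of closed polygons approach arcs of open ones (Theorem~\ref{thm:tv}).

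The closest earlier work is that of Cantarella, Grosberg, Kusner, and Shonkwiler~\cite{CGKS}. They showed that the symmetric measure comes from independent edges with density proportional to $e^{-|x|}/|x|$, found the density of a sum of such edges, and used it to compute expected total curvature. Section~\ref{sec:measure} rests on their observation. Berglund~\cite{Berglund} gave upper bounds for the total variation distance between open and closed arcs when $d=2,3$, and raised the question of sharpness. The rearrangement formula for the mean radius of gyration has been extended to subdivided graphs~\cite{CSS}, and chord densities for the different model with fixed edgelengths appear in~\cite{CCRS}.

Several ingredients come from outside the polygon literature. Our open polygons are Pearson--Dirichlet walks, whose end-to-end distribution was found by Le Ca\"er~\cite{LeCaer}; see also~\cite{DGO}. Writing a Laplace-type distribution as a gamma mixture of Gaussians is classical~\cite{KKP}. The independence of length and shape in Theorem~\ref{thm:brownian} has a one-dimensional relative in Pitman's description of Brownian paths sampled at uniform times~\cite{Pitman}. To our knowledge, the Brownian description of the symmetric measure and the distributions for closed polygons derived here are new.

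\section{The Symmetric Measure in Every Dimension}\label{sec:measure}

Throughout, $d\ge2$ and $\alpha=(d-1)/2$, and closed polygons have $n\ge3$ edges. A polygon is a list of edges $e_1,\dots,e_n\in\R^d$, with vertices $v_0=0$ and $v_k=e_1+\dots+e_k$. It lies in $\Arm_d(n)$ if $\sum|e_i|=2$, and in $\Pol_d(n)$ if also $v_n=0$. As in~\cite{CDS}, $\chord(k)=|v_k|^2$, and $\gyr$ is the mean squared distance from the vertices to their centroid. A closed polygon has $n$ vertices and an arm has $n+1$.

We write $\gamma_s$ for a gamma variable with density $x^{s-1}e^{-x}/\Gamma(s)$ and $\beta_{s,t}$ for a beta variable, with the convention $\beta_{s,0}=1$. We will often use
\[
E\gamma_s^z=(s)_z,\qquad E\beta_{s,t}^z=\frac{(s)_z}{(s+t)_z},\qquad (2s)_{2z}=4^z(s)_z(s+\tfrac12)_z.
\]

Let $g$ be the probability density on $\R^d$ proportional to $e^{-|x|}/|x|$. Since $\alpha-1-d/2=-3/2$ and $\int_0^\infty T^{-3/2}e^{-T-r^2/4T}\dd T=2\sqrt\pi\,e^{-r}/r$, we have
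\begin{equation}\label{eq:mixture}
g^{*n}(x)=\int_0^\infty(4\pi T)^{-d/2}e^{-|x|^2/4T}\,\frac{T^{\alpha n-1}e^{-T}}{\Gamma(\alpha n)}\dd T
\end{equation}
for $n=1$, and hence for every convolution power. If $n\ge3$ then $\alpha n>d/2$, so $g^{*n}$ is finite and continuous at the origin.

\begin{definition}\label{def:measure}
Let $x=(x_1,\dots,x_n)$ have density proportional to $\prod g(x_i)$, either on $(\R^d)^n$ or on its subspace $\sum x_i=0$, and let $L=\sum|x_i|$. The \emph{symmetric measure} on $\Arm_d(n)$ or $\Pol_d(n)$, respectively, is the law of $P=2x/L$.
\end{definition}

To treat both cases at once, we set
\[
a=\alpha n+\tfrac12\quad\text{for arms},\qquad a=\alpha(n-1)\quad\text{for closed polygons}.
\]
The density of $x$ is $e^{-L}$ times a homogeneous function of degree $-n$, on a space of dimension $dn$ or $d(n-1)$. Polar coordinates for the norm $L$ therefore show that
\begin{equation}\label{eq:polar}
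L\eqd\gamma_{2a-1},\qquad L\text{ is independent of }P.
\end{equation}

The next proposition is due to~\cite{CGKS}. We include a short proof.

\begin{proposition}
For $d=2,3$, Definition~\ref{def:measure} gives the measures of~\cite{CDS}.
\end{proposition}

\begin{proof}
Let $X$ be an $n\times2$ matrix with density proportional to $e^{-\tr X^*X}$, real if $d=2$ and complex if $d=3$. Apply the Hopf map $(p,q)\mapsto(|p|^2-|q|^2,2p\bar q)\in\R^d$ to each row. The resulting edges $x_i$ are independent, with uniform directions and lengths $|p|^2+|q|^2\eqd\gamma_{d-1}$, so they have density $g$. Since $\sqrt{2/L}\,X$ is uniform on the sphere of radius $\sqrt2$, this proves the claim for arms.

Now write $X=UM^{1/2}$, where $M=X^*X$. The frame $U$ is Haar distributed on the Stiefel manifold and independent of $M$. The trace of $M$ is $L$, and its traceless part is linearly identified with $y=\sum x_i$. Given $y$, the first $n-1$ edges have density
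\[
g(x_1)\cdots g(x_{n-1})\,g(y-x_1-\dots-x_{n-1})/g^{*n}(y).
\]
As $y\to0$, this converges almost everywhere, and so in $L^1$, to the closed density of Definition~\ref{def:measure}. In particular $|y|/L\to0$ and $2M/L\to I$ in probability. For almost every $y$, the frame $U$ is still Haar distributed after conditioning, and the rescaled polygon is the Hopf image of $U(2M/L)^{1/2}$. Its limiting law is thus that of the Hopf image of $U$, which is the definition in~\cite{CDS}.
\end{proof}

\section{Polygons Inscribed in Brownian Paths}

Let $t=(t_1,\dots,t_n)$ have the Dirichlet distribution with all parameters equal to $\alpha$, so that
\begin{equation}\label{eq:dirichlet}
E\,t_1^{m_1}\cdots t_n^{m_n}=\frac{(\alpha)_{m_1}\cdots(\alpha)_{m_n}}{(\alpha n)_{m_1+\dots+m_n}}.
\end{equation}
Independently of $t$, let $B\colon[0,1]\to\R^d$ be a standard Brownian motion in the open case and a standard Brownian bridge in the closed case. We let $b$ be the polygon with vertices $B(t_1+\dots+t_k)$, $0\le k\le n$. When $d=3$, the interior times are $n-1$ independent uniform points of $[0,1]$, put in order.

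\begin{theorem}\label{thm:brownian}
The polygon $2b/\Length(b)$ has the symmetric measure. It is independent of $\Length(b)$, which has the chi distribution with $2a$ degrees of freedom. Equivalently, if $P$ has the symmetric measure and $\gamma_a$ is independent of $P$, then
\begin{equation}\label{eq:main}
\sqrt{\gamma_a}\,P\eqd\sqrt2\,b.
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:mixture}, the law of $x$ is a marginal of the density proportional to
\[
\prod_{i=1}^n T_i^{\alpha-1}e^{-T_i}\,(4\pi T_i)^{-d/2}e^{-|x_i|^2/4T_i}.
\]
Put $T=\sum T_i$ and $t_i=T_i/T$. Given the $T_i$, the vectors $x_i/\sqrt{2T}$ are the increments of $B$ over intervals of lengths $t_i$. Integrating out $x$ leaves the factor $1$ in the open case and $(4\pi T)^{-d/2}$ in the closed case. Neither factor depends on $t$. Hence $t$ has the law~\eqref{eq:dirichlet}, and $T$ is an independent gamma variable of shape $\alpha n$ or $\alpha n-d/2$. In both cases this shape is $a-\frac12$. We have shown that
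\[
\tfrac12LP=x\eqd\sqrt{2\gamma_{a-1/2}}\;b,
\]
with independent factors on each side.

Let $F$ be a bounded scale-invariant function of a polygon and let $u\in\R$. Take the expectation of $F\cdot\Length^{2iu}$ on both sides. By~\eqref{eq:polar},
\[
2^{iu}(a-\tfrac12)_{iu}\,E\big[F(b)\Length(b)^{2iu}\big]=(2a-1)_{2iu}\,EF(P)=4^{iu}(a-\tfrac12)_{iu}(a)_{iu}\,EF(P).
\]
The gamma function has no zeros, so $E[F(b)(\Length(b)^2/2)^{iu}]=(a)_{iu}\,EF(P)$. Uniqueness of Fourier transforms gives all the assertions.
\end{proof}

Identity~\eqref{eq:main} removes the constraint on total length, even for functions which are not scale-invariant. If $F$ is homogeneous of degree $2z$ and the expectations exist, then
\begin{equation}\label{eq:transfer}
EF(P)=\frac{2^z}{(a)_z}\,EF(b).
\end{equation}
Given $t$, the right hand side is a Gaussian integral.

The theorem also relates polygons with different $n$ and $d$. The second part of the next corollary answers the question about projections in~\cite{CDS}.

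\begin{corollary}
Let $P\in\Pol_3(n)$ have the symmetric measure. After rescaling to length~$2$:
\begin{enumerate}
\item If $n\ge4$, deleting a uniformly chosen vertex among $v_1,\dots,v_{n-1}$ gives the symmetric measure on $\Pol_3(n-1)$.
\item The projection of $P$ to a fixed plane has the same law as the polygon through the even-numbered vertices of a symmetric polygon in $\Pol_2(2n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Removing a random one of $n-1$ independent uniform times leaves $n-2$ independent uniform times. For the second part, a bridge in space projects to a bridge in the plane, and adding Dirichlet spacings of parameter $\frac12$ in pairs gives Dirichlet spacings of parameter $1$.
\end{proof}

\section{Chord Length Distributions}

On a closed polygon $\chord(k)$ and $\chord(n-k)$ have the same law, so it suffices to consider $k\le n/2$.

\begin{theorem}\label{thm:chord}
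On $\Pol_d(n)$, for $1\le k\le n/2$,
\[
\chord(k)\eqd\beta_{d/2,\;\alpha(n-2)/2}\cdot\beta_{\alpha k,\;\alpha(n-2k)/2}\cdot\beta_{\alpha(n-k),\;\alpha(k-1)},
\]
and~\eqref{eq:mellin} holds whenever $\operatorname{Re}z>-\min(d/2,\alpha k)$. On $\Arm_d(n)$, for $1\le k\le n$ and the same range of $z$,
\[
\chord(k)\eqd4\,\beta_{d/2,\;\alpha(n-1)}\cdot\beta_{\alpha k,\;\alpha(n-k)},\qquad
E\,\chord(k)^z=4^z\frac{(d/2)_z(\alpha k)_z}{(\alpha n+\frac12)_z(\alpha n)_z}.
\]
The factors in each product are independent.
\end{theorem}

\begin{proof}
The time $\tau=t_1+\dots+t_k$ has the law of $\beta_{\alpha k,\alpha(n-k)}$. The squared chord $|B(\tau)|^2$ is distributed as $2\tau(1-\tau)\gamma_{d/2}$ for the bridge and as $2\tau\gamma_{d/2}$ for Brownian motion. Since
\[
E\,\tau^z(1-\tau)^z=\frac{(\alpha k)_z(\alpha(n-k))_z}{(\alpha n)_{2z}},
\]
both moment formulae follow from~\eqref{eq:transfer}. The formula for arms is visibly the moment function of the stated product. For closed polygons, duplication rewrites~\eqref{eq:mellin} as
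\[
\frac{(d/2)_z}{((\alpha n+1)/2)_z}\cdot\frac{(\alpha k)_z}{(\alpha n/2)_z}\cdot\frac{(\alpha(n-k))_z}{(\alpha(n-1))_z},
\]
and these are the moments of the three beta variables. A bounded variable is determined by its moments.
\end{proof}

Taking $z=1$ recovers all four chord formulae for the symmetric measure in~\cite{CDS}, and taking $k=1$ recovers their edgelength distributions. The case $k=n$ for arms is Le Ca\"er's result~\cite{LeCaer}. As a new example, on $\Pol_3(n)$,
\[
E\,\chord(k)^2=\frac{60\,k(k+1)(n-k)(n-k+1)}{(n-1)n^2(n+1)(n+2)(n+3)}.
\]

Joint densities take their simplest form when we record the length of each arc along with its chord. For $m\ge2$ and $y\in\R^d$, put $A_m=\Gamma(\alpha m+\frac12)/\Gamma(\alpha(m-1))$ and
\[
h_m(L,y)=\frac{A_m}{\pi^{d/2}\,\Gamma(2\alpha m)}\,(L^2-|y|^2)^{\alpha(m-1)-1}\,\mathbf 1_{\{|y|<L\}}.
\]

\begin{proposition}\label{prop:joint}
Cut a polygon in $\Pol_d(n)$ into arcs with $n_1,\dots,n_r\ge2$ edges. Their lengths $L_j$ and chord vectors $y_j$, which satisfy $\sum L_j=2$ and $\sum y_j=0$, have joint density
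\[
h_{n_1}(L_1,y_1)\cdots h_{n_r}(L_r,y_r)/h_n(2,0)
\]
with respect to $\prod_{j<r}\mathrm dL_j\dd y_j$. In particular, for $2\le k\le n-2$ the vertex $v_k$ has density
\[
\frac1{h_n(2,0)}\int_{|y|}^{2-|y|}h_k(L,y)\,h_{n-k}(2-L,y)\dd L,\qquad|y|<1,
\]
which is a polynomial in $|y|$ when $d$ is odd.
\end{proposition}

\begin{proof}
Consider $m$ independent edges of density $g$, with total length $L$ and sum $y$. By~\eqref{eq:polar} and Theorem~\ref{thm:chord}, $L\eqd\gamma_{2\alpha m}$ is independent of the rotation-invariant vector $y/L$, and $|y/L|^2\eqd\beta_{d/2,\alpha(m-1)}$. Thus $(L,y)$ has density $e^{-L}h_m(L,y)$.

Before rescaling, the arcs of a closed polygon therefore have density $\prod e^{-L_j}h_{n_j}(L_j,y_j)/g^{*n}(0)$. By~\eqref{eq:mixture} and duplication,
\[
g^{*n}(0)=\frac{\Gamma(\alpha n-d/2)}{(4\pi)^{d/2}\Gamma(\alpha n)}=\int_0^\infty e^{-L}h_n(L,0)\dd L,
\]
so the density of the total length in~\eqref{eq:polar} is $e^{-L}h_n(L,0)/g^{*n}(0)$. Since length and shape are independent, rescaling to length 2 is the same as conditioning on length 2. Dividing the two densities completes the proof.
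\end{proof}

\section{Mixed Moments and the Radius of Gyration}

Squared chords, inner products of edges, and the radius of gyration all have the form $Q_C=\sum_{i,j}C_{ij}\langle e_i,e_j\rangle$ for a symmetric matrix $C$. Given $t$, each coordinate of the edges of $b$ has covariance matrix $\Sigma=\operatorname{diag}(t)$ for arms and $\Sigma=\operatorname{diag}(t)-tt^{\mathsf T}$ for closed polygons.

\begin{proposition}\label{prop:mixed}
For symmetric matrices $C_1,\dots,C_p$,
\[
E\,Q_{C_1}(P)\cdots Q_{C_p}(P)=\frac{4^p}{(a)_p}\sum_{\pi\in S_p}\Big(\frac d2\Big)^{\cyc(\pi)}E\prod_{(j_1\cdots j_r)}\tr(C_{j_1}\Sigma\cdots C_{j_r}\Sigma),
\]
where the product runs over the $\cyc(\pi)$ cycles of $\pi$. The expectations on the right are finite sums of the moments~\eqref{eq:dirichlet}.
\end{proposition}

\begin{proof}
Given $t$, Wick's formula shows that the joint cumulant of $r$ of the variables $Q_{C_j}(b)$ is $2^{r-1}d$ times the sum of the displayed traces over the cyclic orders of the $r$ indices. Pass from cumulants to moments and apply~\eqref{eq:transfer} with $z=p$.
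\end{proof}

For the radius of gyration we can sum the whole series. For closed polygons, define
\begin{equation}\label{eq:D}
D_t(z)=\sum_{m\ge0}c_mz^m,\qquad c_m=\sum_{1\le i_0<\dots<i_m\le n}t_{i_0}\cdots t_{i_m}\prod_{l=0}^m\frac{i_{l+1}-i_l}n,
\end{equation}
where $i_{m+1}=i_0+n$. For arms, use instead
\[
c_m=\sum_{1\le i_1<\dots<i_m\le n}t_{i_1}\cdots t_{i_m}\prod_{l=0}^m\frac{i_{l+1}-i_l}{n+1},
\]
where $i_0=0$ and $i_{m+1}=n+1$. In both cases $c_0=1$.

\begin{theorem}\label{thm:gyr}
The polynomial $D_t$ has only negative real zeros. On $\Pol_d(n)$ and $\Arm_d(n)$, for $z\ge0$,
\begin{equation}\label{eq:stieltjes}
E(1+z\gyr)^{-a}=E\,D_t(4z)^{-d/2}.
\end{equation}
Consequently, for every integer $p\ge1$,
\[
E\,\gyr^p=\frac{(-4)^p\,p!}{(a)_p}\,E\,[z^p]D_t(z)^{-d/2},
\]
where $[z^p]$ extracts the coefficient of $z^p$. For fixed $d$ and $p$, this is a rational function of $n$.
\end{theorem}

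\begin{proof}
Consider closed polygons, and let $\mathcal L$ be the Laplacian of the $n$-cycle with edge weights $1/t_i$. Let $\lambda_1,\dots,\lambda_{n-1}>0$ be its nonzero eigenvalues. Given $t$, each coordinate of the centered vertices of $b$ has density proportional to $\exp(-v^{\mathsf T}\mathcal Lv/2)$ on the hyperplane $\sum v_i=0$. Hence
\[
E\big[e^{-2z\gyr(b)}\mid t\big]=\prod_j\Big(1+\frac{4z}{n\lambda_j}\Big)^{-d/2}.
\]
The matrix-forest theorem~\cite{ChebotarevShamis} expresses $\det(\mathcal L+\epsilon I)$ as a sum over spanning forests. Each forest contributes the product of its edge weights, times a factor $\epsilon m$ for each component with $m$ vertices. A spanning forest of the cycle is obtained by deleting a nonempty set of edges, so
\[
\det\big(\mathcal L+\tfrac znI\big)=\frac{zD_t(z)}{t_1\cdots t_n}.
\]
Comparing zeros and constant terms gives $D_t(z)=\prod_j(1+z/(n\lambda_j))$. The same argument applies to arms, with the path on $n+1$ vertices in place of the cycle. Now~\eqref{eq:stieltjes} follows from~\eqref{eq:main}, because $Ee^{-s\gamma_a}=(1+s)^{-a}$.

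Comparing Taylor coefficients gives the moments. Each is a linear combination of expectations of products of the $c_m$. Group the terms of such a product by the order and the coincidences of their indices. In each group, \eqref{eq:dirichlet} gives a fixed rational function of $n$. What remains, apart from a power of $n$ or $n+1$, is the sum of a polynomial over $1\le i_1<\dots<i_r\le n$, which is a polynomial in $n$.
\end{proof}

The case $p=1$ gives the four mean values of~\cite{CDS}. Here is the next case.

\begin{corollary}
The second moments of the radius of gyration of closed polygons are
\begin{align*}
E(\gyr^2,\Pol_3(n))&=\frac{17n^2-9n+10}{60n^4},\\
E(\gyr^2,\Pol_2(n))&=\frac{8(3n^4+28n^3+51n^2+8n+48)}{45n^3(n+2)(n+4)(n+6)}.
\end{align*}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:gyr} gives $E\,\gyr^2=4\big(d(d+2)Ec_1^2-4d\,Ec_2\big)/(a)_2$. The sum and the sum of squares of the numbers $m(n-m)/n^2$, $1\le m<n$, are $H_1=(n^2-1)/(6n)$ and $H_2=(n^4-1)/(30n^3)$. Writing $t$ as a vector of independent copies of $\gamma_\alpha$ divided by their sum, we find
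\[
(\alpha n)_4\,Ec_1^2=\tfrac14\alpha^4n^2H_1^2+\alpha^3nH_1^2+\tfrac12\alpha^2nH_2,\qquad
(\alpha n)_3\,Ec_2=\frac{\alpha^3}{3n^2}\binom{n+2}5.
\]
Substituting $d=3$ and $d=2$ gives the result.
\end{proof}

We now turn from moments to probabilities. The leading term below is the law of the radius of gyration of a Brownian loop, familiar from the work of Watson~\cite{Watson} and \v Solc~\cite{Solc}.

\begin{theorem}\label{thm:expansion}
Fix $d\ge2$, and let $X_n=\frac a2\gyr$ on $\Pol_d(n)$. There are smooth functions $F_0,F_1,\dots$, vanishing at $-\infty$, such that for every $K\ge1$,
\[
\sup_x\Big|\Prob(X_n\le x)-\sum_{j<K}\frac{F_j(x)}{n^j}\Big|=O(n^{-K}).
\]
Writing $s^2=-iu/2$, the first two are given by
\begin{align*}
\int e^{iux}\dd F_0(x)&=\Big(\frac s{\sinh s}\Big)^d,\\
\int e^{iux}\dd F_1(x)&=\frac d{8\alpha}\Big(\frac s{\sinh s}\Big)^d\Big(2s^2+2(1-s\coth s)-d(1-s\coth s)^2\Big).
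\end{align*}
\end{theorem}

The difficulty is that removing the factor $\gamma_a$ from~\eqref{eq:main} is a deconvolution. It requires control of $D_t$ close to its zeros, for every value of $t$. We give the proof in Appendix~\ref{app}.

\section{The Longest Chord from a Vertex}

When $d=3$, the density $g$ is the Green's function of $1-\Delta$. This lets us impose a bound on all the chords from one vertex simultaneously.

\begin{theorem}\label{thm:max}
On $\Pol_3(n)$, let $R^*=\max_k|v_k|$. Put $N=n-1$ and $\phi_j(x)=(1-x)_+^{N+j}(1+x)^{N-j}$. Then for every $R>0$,
\[
\Prob(R^*>R)=\frac1{N\binom{2N}N}\sum_{j=1}^N\binom{2N}{N+j}\phi_j''(jR),
\qquad\text{and}\qquad
ER^*=\frac1N\left(\frac{4^N}{\binom{2N}N}-1\right).
\]
\end{theorem}

\begin{proof}
For $m>0$, let $G(x)=e^{-m|x|}/(4\pi|x|)$ be the Green's function of $m^2-\Delta$. For $n\ge2$, set
\[
I_n(R)=4\pi\int_{|v_1|,\dots,|v_{n-1}|\le R}G(v_1)G(v_2-v_1)\cdots G(v_{n-1}-v_{n-2})G(v_{n-1})\dd v.
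\]
For $|z|<m^2$, the equation $f=G+zG*(\mathbf 1_{\{|x|\le R\}}f)$ is solved by its Neumann series. The difference $f-G$ is bounded and continuous, and $4\pi(f-G)(0)=\sum_{n\ge2}z^{n-1}I_n(R)$.

The solution is radial, say $f=w(r)/(4\pi r)$. With $\kappa=\sqrt{m^2-z}$, we have $w(0)=1$ and $w''=\kappa^2w$ on $(0,R)$. For $r>R$ the function $w$ is a multiple of $e^{-mr}$, so $w'(R)=-mw(R)$. It follows that on $[0,R]$,
\[
w(r)=\frac{e^{-\kappa r}-qe^{\kappa r}}{1-q},\qquad q=\frac{ze^{-2\kappa R}}{(m+\kappa)^2}.
\]
Therefore
\begin{equation}\label{eq:gf}
\sum_{n\ge2}z^{n-1}I_n(R)=m+w'(0)=m-\kappa-2\kappa\sum_{j\ge1}q^j.
\end{equation}
Letting $R\to\infty$ gives $I_n(\infty)=[z^N](m-\kappa)=\frac1N\binom{2N-2}{N-1}(2m)^{1-2N}$. By~\eqref{eq:polar}, after scaling by $m$,
\begin{equation}\label{eq:laplace}
I_n(\infty)-I_n(R)=\int_0^\infty e^{-mL}\,\frac{(L/2)^{2N-2}}{2\,(N-1)!\,N!}\,\Prob(R^*>2R/L)\dd L.
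\end{equation}

To invert this, we use the Bessel transform~\cite[29.3.97]{AS}. Written as a power series, it says that for $c\ge0$,
\[
\frac{z^je^{-c\kappa}}{\kappa(m+\kappa)^{2j}}=\sum_{l\ge j}z^l\int_c^\infty e^{-mL}\,\frac{\big(\frac{L-c}2\big)^{l+j}\big(\frac{L+c}2\big)^{l-j}}{(l+j)!\,(l-j)!}\dd L.
\]
Differentiating twice in $c$ and setting $c=2jR$ turns the left hand side into $\kappa q^j$. No boundary terms arise, since $l+j\ge2$. Now compare the coefficient of $z^N$ in~\eqref{eq:gf} with~\eqref{eq:laplace}. By uniqueness of Laplace transforms the integrands agree for almost every $L$, and by continuity and monotonicity they agree for every $L>0$. Setting $L=2$ gives the distribution of $R^*$. The mean follows from $\int_0^\infty\phi_j''(jR)\dd R=-\phi_j'(0)/j=2$.
\end{proof}

For triangles, for example, $\Prob(R^*>R)=4R(1-R)$ when $\frac12\le R\le1$.

\section{Sharp Comparison of Polygons and Arms}

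Let $\Delta_{n,k}$ be the total variation distance between the laws of $(e_1,\dots,e_k)$ on $\Pol_d(n)$ and on $\Arm_d(n)$, that is, the largest difference between the probabilities they assign to an event. Let $\Phi(\delta)$ be the total variation distance between the Gaussians $\mathcal N(0,I_d)$ and $\mathcal N(0,(1-\delta)I_d)$. Thus $\Phi(1)=1$, and for $\delta<1$,
\[
\Phi(\delta)=E\Big(1-(1-\delta)^{-d/2}e^{-\delta\gamma_{d/2}/(1-\delta)}\Big)_+.
\]
By dominated convergence, as $\delta\to0$,
\[
\frac{\Phi(\delta)}\delta\to E\big(\gamma_{d/2}-\tfrac d2\big)_+=\frac{(d/2)^{d/2}e^{-d/2}}{\Gamma(d/2)}.
\]

\begin{theorem}\label{thm:tv}
Fix $d\ge2$ and let $U=\beta_{d/2,\alpha(k-1)}$.
\begin{enumerate}
\item If $k\le n-2$ and $\lambda=\beta_{2\alpha k,2\alpha(n-k)}$ is independent of $U$, then $\Delta_{n,k}=E(1-\rho)_+$, where
\[
\rho=\frac{A_{n-k}}{A_n}\,(1-\lambda)^{-d}\Big(1-\frac{\lambda^2U}{(1-\lambda)^2}\Big)^{\alpha(n-k-1)-1}\mathbf 1_{\{\lambda^2U<(1-\lambda)^2\}}.
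\]
\item As $k\to\infty$, we have $\Delta_{n,k}/\Phi(k/n)\to1$ uniformly in $n\ge k$.
\item If $k$ is fixed and $n\to\infty$, then $\frac nk\Delta_{n,k}\to E\big(\frac d2-d\Lambda+\alpha k\Lambda^2U\big)_+>0$, where $\Lambda=\gamma_{2\alpha k}/(2\alpha k)$ is independent of $U$.
\end{enumerate}
In particular, $\Delta_{n,k}$ lies between two positive multiples of $k/n$, depending only on $d$, for all $1\le k\le n$.
\end{theorem}

\begin{proof}
Let $L$ and $y$ be the length and the sum of the first $k$ edges. Integrating out the other edges as in Proposition~\ref{prop:joint}, the density of the closed law with respect to the open law is
\[
\frac{h_{n-k}(2-L,y)}{h_n(2,0)}\cdot\frac{2^{2\alpha n-1}/\Gamma(2\alpha n)}{(2-L)^{2\alpha(n-k)-1}/\Gamma(2\alpha(n-k))}.
\]
Under the open law, $\lambda=L/2$ and $U=|y|^2/L^2$ are independent with the stated distributions. In these variables the density is $\rho$, which proves the first part.

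For the rest, put $\delta=k/n$, $\Lambda_n=\lambda/\delta$, and $V=\alpha kU$. Each moment of $\Lambda_n$ and of $V$ is bounded uniformly in $n$ and $k$. If $k\to\infty$, then $\Lambda_n\to1$ and $V\to\gamma_{d/2}$ in law. If $k$ is fixed, then $\Lambda_n\to\Lambda$ in law. It suffices to consider sequences along which $n\to\infty$ and $\delta\to\delta_0$.

If $0<\delta_0<1$, then $A_{n-k}/A_n\to(1-\delta_0)^{d/2}$, so $\rho$ converges in law to
\[
(1-\delta_0)^{-d/2}e^{-\delta_0\gamma_{d/2}/(1-\delta_0)}.
\]
Hence $\Delta_{n,k}\to\Phi(\delta_0)$. Since $\Delta_{n,k}$ increases with $k$ and $\Phi(\delta)\to1$ as $\delta\to1$, the same holds for $\delta_0=1$.

If $\delta_0=0$, we use $\frac{\mathrm d}{\mathrm dm}\log A_m\sim d/(2m)$ to get $\log(A_{n-k}/A_n)\sim-d\delta/2$. Expanding the other factors of $\rho$ gives
\[
\frac{1-\rho}\delta-\Big(\frac d2-d\Lambda_n+\Lambda_n^2V\Big)\to0\quad\text{in probability}.
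\]
Moreover $(1-\rho)_+\le C\delta(1+\Lambda_n+\Lambda_n^2V)$. This follows from Bernoulli's inequality when $\lambda\le\frac12$, and from $1\le2\delta\Lambda_n$ otherwise. So $(1-\rho)_+/\delta$ is uniformly integrable, and we may take expectations. This finishes the second and third parts. The limit in the third is positive because $\Lambda$ takes arbitrarily small values.

The final assertion follows from these two parts, since they cover all but finitely many pairs $(n,k)$, and every $\Delta_{n,k}$ is positive because only an arm can have an edge longer than 1.
\end{proof}

Thus for $1\ll k\ll n$ the distance is asymptotically $0.367\ldots\times k/n$ in the plane and $0.462\ldots\times k/n$ in space.

\section{Future Directions}

Theorem~\ref{thm:gyr} determines the law of the radius of gyration for each $n$, but we have not found a closed form for its density. We would also like to know the law of the diameter $\max_{i,j}|v_i-v_j|$. The proof of Theorem~\ref{thm:max} does not apply to it, because bounding the diameter does not confine the vertices to a fixed region.

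The rearrangement argument of~\cite{CDS} gives means for every measure invariant under permuting the edges. Our results use more, namely that the edges are conditionally Gaussian. Equilateral polygons lack this property, and it would be interesting to find a substitute for~\eqref{eq:stieltjes} in their case.

\appendix
\section{The Proof of Theorem~\ref{thm:expansion}}\label{app}

Constants in this appendix may depend on $d$ and $K$, and $n$ is large. Let $\Omega=\C\setminus(-\infty,0]$, and define
\[
\Psi_n(z)=E\,D_t(z)^{-d/2},\qquad D_\infty(z)=\frac{4\sinh^2(\sqrt z/2)}z,
\]
using the branches of the powers which are positive for $z>0$.

Let $\mu$ be the measure on $[0,1]$ with mass $t_i$ at $(i-\frac12)/n$. Let $M(z)$ be the matrix carrying $(y(0),y'(0))$ to $(y(1),y'(1))$ for the equation $y''=zy\mu$. It is a product of shears, so it has determinant 1. Multiplying out the shears and comparing with~\eqref{eq:D} gives
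\[
\tr M(z)=2+zD_t(z).
\]

\begin{lemma}\label{lem:lower}
Let $\ell(z)$ be the logarithm of the spectral radius of $M(z)$, and let $\vartheta=\pi-|\arg z|$. For every $t$ and every $z\in\Omega$,
\begin{equation}\label{eq:lower}
|zD_t(z)|\ge4\sinh^2\Big(\frac{\vartheta\,\ell(|z|)}{4\pi}\Big)\qquad\text{and}\qquad|D_t(z)|^{-1}\le C\,\frac{1+|z|}{\vartheta^2}.
\end{equation}
For $r>0$ we have $rD_t(r)=4\sinh^2(\ell(r)/2)$, so $\ell(r)$ increases with $r$.
\end{lemma}

\begin{proof}
Suppose $M(z)$ has an eigenvalue of modulus 1. Integrating by parts, the corresponding solution satisfies $\int|y'|^2\dd x+z\int|y|^2\dd\mu=0$. For $z\in\Omega$ this forces $y=0$, a contradiction. So on $\Omega$ there is a unique eigenvalue $\xi(z)$ with $|\xi|>1$. It is holomorphic, and $\ell=\log|\xi|$ is a positive harmonic function. Also
\[
|zD_t(z)|=|\xi-1|^2/|\xi|\ge4\sinh^2(\ell(z)/2),
\]
with equality for $z>0$. Comparing Poisson kernels in the half-plane $\operatorname{Re}\sqrt z>0$ gives Harnack's inequality
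\[
\ell(z)\ge\tfrac12\sin(\vartheta/2)\,\ell(|z|)\ge\frac{\vartheta}{2\pi}\,\ell(|z|).
\]
This proves the first bound. Since $D_t(r)\ge1$, we have $\ell(r)\ge c\min(1,\sqrt r)$, and the second bound follows.
\end{proof}

Let $S$ be the sector $|\arg z|\le7\pi/8$. On $S$ we have $|D_\infty(z)|\ge c\,e^{\operatorname{Re}\sqrt z}/(1+|z|)$.

\begin{lemma}\label{lem:psi}
There are functions $\psi_j$, holomorphic on $\Omega$ and near $0$, each of them $O(e^{-c\sqrt{|z|}})$ on $S$, such that
\[
\Psi_n(z)=\sum_{j<K}\frac{\psi_j(z)}{n^j}+O(n^{-K})
\]
uniformly for $z\in S$ with $|z|\le2n^K$. With $z=4s^2$,
\[
\psi_0=\Big(\frac s{\sinh s}\Big)^d,\qquad\psi_1=\frac d{8\alpha}\big(s^2\coth^2s+s^2-s\coth s\big)\psi_0.
\]
\end{lemma}

\begin{proof}
Let $\eta=\mu-\mathrm dx$ and $H(x)=\eta([0,x])$, so that $H(0)=H(1)=0$. For $\epsilon\in\C$, let $M_\epsilon$ be defined like $M$, with $\mathrm dx+\epsilon\eta$ in place of $\mu$. Put
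\[
J(\epsilon)=\frac{\tr M_\epsilon-2}{zD_\infty(z)},\qquad\text{so that}\qquad J(0)=1,\quad J(1)=\frac{D_t(z)}{D_\infty(z)}.
\]
Iterating the variation of constants formula gives $J(\epsilon)=1+\sum_{j\ge1}\epsilon^jJ_j$, where
\begin{equation}\label{eq:dyson}
J_j=\frac{z^{j-1}}{D_\infty(z)}\int_{x_1<\dots<x_j}\;\prod_{l=1}^j\frac{\sinh(\sqrt z\,(x_{l+1}-x_l))}{\sqrt z}\dd\eta(x_1)\cdots\mathrm d\eta(x_j)
\end{equation}
and $x_{j+1}=x_1+1$. The gaps sum to 1. Hence, for $z\in S$, the kernel in~\eqref{eq:dyson} (including the prefactor) and each of its $x$-derivatives are bounded by a constant times a power of $1+|z|$.

We first bound $J$ in terms of $\|H\|_\infty$. In the variables $y$ and $y'-\epsilon zHy$, the differential equation becomes a first order system with coefficient matrix $Y+Y'$, where
\[
Y=\begin{pmatrix}0&1\\z&0\end{pmatrix},\qquad
Y'=\begin{pmatrix}\epsilon zH&0\\-(\epsilon zH)^2&-\epsilon zH\end{pmatrix}.
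\]
This does not change $M_\epsilon$, because $H$ vanishes at the endpoints. For $0\le x\le1$ we have $\|e^{xY}\|\le C(1+|z|)e^{x\operatorname{Re}\sqrt z}$. Gronwall's inequality therefore gives
\[
\|M_\epsilon-M_0\|\le C(1+|z|)^2\,|\epsilon z|\,\|H\|_\infty\,e^{\operatorname{Re}\sqrt z}
\]
provided $(1+|z|)^2|\epsilon|\|H\|_\infty\le1$. So there is $c_*>0$ such that, for $z\in S$,
\begin{equation}\label{eq:disc}
|J(\epsilon)-1|\le\tfrac12\quad\text{whenever}\quad(1+|z|)^3|\epsilon|\,\|H\|_\infty\le c_*.
\end{equation}
The partial sums of $t$ are beta variables with means $i/n$. Their Chernoff bounds give $\Prob(\|H\|_\infty>h+1/n)\le2ne^{-cnh^2}$. In particular, the event $\mathcal E=\{\|H\|_\infty\le n^{-1/3}\}$ fails with probability smaller than any power of $1/n$.

Suppose $|z|\le n^{1/18}$. On $\mathcal E$, \eqref{eq:disc} holds on a disc $|\epsilon|\le cn^{1/6}$. By Cauchy's estimates, $J(1)^{-d/2}$ then differs by $O(n^{-K})$ from the value at $\epsilon=1$ of the Taylor polynomial of $J(\epsilon)^{-d/2}$ of degree $6K$. Off $\mathcal E$, both are bounded by powers of $n$, by~\eqref{eq:lower} and~\eqref{eq:dyson}. So it suffices to expand the expectation of a product of the $J_j$.

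Such a product is the integral against $\eta^{\otimes r}$ of a continuous kernel which is smooth on each closed simplex obtained by ordering the $r$ variables. Expand $\eta=\mu-\mathrm dx$ and integrate out the Lebesgue variables, which preserves this property. By~\eqref{eq:dirichlet},
\[
E\mu^{\otimes r}=\frac1{(\alpha n)_r}\sum_{\pi\in S_r}(\alpha n)^{\cyc(\pi)}\,\nu_\pi,
\]
where $\nu_\pi$ is the uniform probability measure on those $r$-tuples of grid points $(i-\frac12)/n$ which are constant on the cycles of $\pi$. We are left with rational functions of $n$ times Riemann sums of smooth functions over simplices. The Euler--Maclaurin formula, applied to one variable at a time, expands these to any order in $1/n$. The coefficients are holomorphic wherever $D_\infty\ne0$. On $S$, they and the constants in the remainders are bounded by powers of $1+|z|$. Multiplying by $D_\infty^{-d/2}$ gives the expansion for $|z|\le n^{1/18}$, along with the decay of the $\psi_j$.

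Now suppose $n^{1/18}\le|z|\le2n^K$. On $\mathcal E$ we have $D_t(n^{1/18})\ge\frac12D_\infty(n^{1/18})$, so $\ell(|z|)\ge cn^{1/36}$. Using the first bound of~\eqref{eq:lower} on $\mathcal E$ and the second off $\mathcal E$, we get $\Psi_n(z)=O(n^{-K})$. Each $\psi_j(z)$ is also $O(n^{-K})$ in this range, so the expansion continues to hold.

To identify $\psi_1$, fix $z$. By~\eqref{eq:disc} and the tail bound for $H$, the Taylor terms of degree at least 3 have expectation $o(1/n)$. Also $J_1=0$, since $\eta$ has total mass zero. Put $f(x)=\sinh(2sx)\sinh(2s(1-x))$. Since $f(0)=0$ and $f(x)=f(1-x)$,
\[
EJ_2=\frac1{2D_\infty}\,E\iint f(|x-x'|)\dd\eta\dd\eta=-\frac1{2\alpha nD_\infty}\int_0^1f\dd x+O(n^{-2}).
\]
Here $\int_0^1f\dd x=\frac12\big(\cosh2s-\frac{\sinh2s}{2s}\big)$ and $D_\infty=(\sinh s/s)^2$. Multiplying by $-\frac d2\psi_0$ gives the formula for $\psi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
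Both sides of~\eqref{eq:stieltjes} are holomorphic on $\Omega$, so they agree there. For $a>1$, Laplace's integral for the reciprocal gamma function gives
\[
e^{iuX_n}=\frac{\Gamma(a)}{2\pi i}\int_{\operatorname{Re}w=a}e^w(w-iuX_n)^{-a}\dd w.
\]
Put $w=a\omega$ with $\omega=1+iy$, and let $z=-2iu$. Taking expectations,
\begin{equation}\label{eq:deconv}
Ee^{iuX_n}=\int_\R k_a(y)\,\Psi_n(z/\omega)\dd y,\qquad k_a(y)=\frac{\Gamma(a)a^{1-a}}{2\pi}\,e^{a\omega}\omega^{-a}.
\end{equation}
Stirling's formula gives $|k_a(y)|\le C\sqrt a\,(1+y^2)^{-a/2}$, and Laplace's integral gives $\int k_a\,\omega^{-l}\dd y=a^l/(a)_l$.

Let $0<|u|\le n^K$. The point $z/\omega$ makes an angle at least $c/(1+|y|)$ with the negative axis. By the second bound in~\eqref{eq:lower}, the range $|y|>1$ contributes an exponentially small amount to~\eqref{eq:deconv}. For $|y|\le1$ we have $|\arg(z/\omega)|\le3\pi/4$, so Lemma~\ref{lem:psi} applies. In this smaller sector, Cauchy's estimates show that every $z^l\psi_j^{(l)}(z)$ is bounded. Hence, uniformly in $u$,
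\[
\psi_j(z/\omega)=\sum_{l<2K}\frac{z^l\psi_j^{(l)}(z)}{l!}\,(\omega^{-1}-1)^l+O(|y|^{2K}).
\]
The error contributes $O(n^{-K})$ to~\eqref{eq:deconv}. The integrals of the main terms may be extended to all real $y$ with exponentially small error. Each $\int k_a(\omega^{-1}-1)^l\dd y$ is a rational function of $a=\alpha(n-1)$ of size $O(a^{-l/2})$, and for $l=0,1,2$ the values are $1$, $0$, and $-1/(a+1)$. We conclude that
\begin{equation}\label{eq:char}
Ee^{iuX_n}=\sum_{j<K}\frac{\chi_j(u)}{n^j}+O(n^{-K})\qquad\text{for }|u|\le n^K,
\end{equation}
where the $\chi_j$ are Schwartz functions, and
\[
\chi_0(u)=\psi_0(z),\qquad\chi_1(u)=\psi_1(z)-\frac{z^2\psi_0''(z)}{2\alpha}.
\]
With $\sigma=s\coth s$, differentiation gives
\[
\frac{z^2\psi_0''}{\psi_0}=\frac{d^2}4(1-\sigma)^2-\frac d4(\sigma-\sigma^2+s^2)-\frac d2(1-\sigma),
\]
so $\chi_1$ is the function in the statement of the theorem.

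Let $F_j$ vanish at $-\infty$ and have Fourier--Stieltjes transform $\chi_j$. The function $F=\sum_{j<K}n^{-j}F_j$ has bounded derivative, and $F(\infty)=1$ because $\chi_j(0)=0$ for $j\ge1$. Esseen's smoothing inequality~\cite[XVI.3]{Feller} gives
\[
\sup_x|\Prob(X_n\le x)-F(x)|\le C\int_{|u|\le n^K}\Big|Ee^{iuX_n}-\sum_{j<K}\frac{\chi_j(u)}{n^j}\Big|\frac{\mathrm du}{|u|}+Cn^{-K}.
\]
Since $EX_n=d\,Ec_1$ is bounded, the difference inside the integral is $O(|u|)$. We use this for $|u|\le n^{-K}$, and~\eqref{eq:char} elsewhere, to bound the right hand side by $O(n^{-K}\log n)$. Applying this with $K+1$ in place of $K$ removes the logarithm.
\end{proof}

\end{document}
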